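# Zero-measure spectrum from half-line estimates, without Kotani theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Lenz showed that, for aperiodic ergodic potentials taking finitely many values, the absence of square-summable solutions on a half-line forces purely singular continuous spectrum of Lebesgue measure zero. Their proof quotes the theorems of Kotani and Oseledets. We give a short proof that uses neither. The main observation is that, by Bessel's inequality, a singular spectral measure makes the Weyl solution tend to zero on average over the energy. Stationarity then makes the decay exponential.

## 1. The theorem and its history

Let $T$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\mu)$. Let $g:\Omega\to\mathbb R$ be measurable, and put $V_\omega(n)=g(T^n\omega)$. **Assume that almost every $V_\omega$ takes finitely many values and is not periodic.** Let $\Sigma$ be the almost sure spectrum of the operators
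$$(H_\omega u)(n)=u(n+1)+u(n-1)+V_\omega(n)u(n)$$
on $\ell^2(\mathbb Z)$.

The *stability set* $\Omega^s$ consists of the $\omega$ with the following property: for each $E\in\Sigma$ there is an end, $+\infty$ or $-\infty$, at which no nonzero solution of $H_\omega u=Eu$ is square-summable. The end may depend on $E$.

The main theorem of Damanik and Lenz [1, Theorem 1] is the following.

**Theorem A.** *Suppose $\Omega^s$ contains a measurable set of positive measure. Then $|\Sigma|=0$, and almost every $H_\omega$ has purely singular continuous spectrum.*

The paper [1] also assumes strict ergodicity, which we do not need. It goes on to verify the hypothesis for Sturmian potentials, an application we do not revisit.

We deduce Theorem A from the following statement, which we prove from scratch.

**Theorem B.** *For almost every $\omega$ and Lebesgue-almost every $E$, the equation $H_\omega u=Eu$ has a nonzero solution decaying exponentially at $+\infty$, and a nonzero solution decaying exponentially at $-\infty$.*

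### Previous proofs

The simplest proof of Theorem A that I know is still that of [1]. It is short on the page because its difficulty lies in three quoted results about the Lyapunov exponent $\gamma$.

1. If $\gamma=0$ on a set of positive measure, then the operators have absolutely continuous spectrum and are reflectionless there (Kotani [2], Simon [3]). The proof uses the Thouless formula, the boundary behaviour of the derivative of $\gamma$, and Kotani's identities for averaged Weyl functions.
2. For potentials with finitely many values, this forces periodicity (Kotani [4]).
3. If $\gamma>0$, there are exponentially decaying solutions (Oseledets' theorem).

See [5] for a modern account. Remling [6], building on Breimesser and Pearson [7], proved a deterministic strengthening of item 2. It does not replace items 1 and 3. The later zero-measure criteria in [8, 9] also invoke Kotani's theorem.

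### What is new

The statements are known, since Theorem B follows from items 1–3. The contribution is the proof.

- **Items 1 and 3 are eliminated.** They are replaced by Lemma 2, a one-paragraph application of Bessel's inequality, followed by $e^t\ge1+t$ and Birkhoff's theorem.
- **Item 2 is replaced by a direct normal-families argument**, Lemma 1. The statement of that lemma is Remling's. The idea of approximating the initial Weyl function by a piecewise constant one is due to Breimesser and Pearson. We use it without value distribution theory, right limits or reflectionless operators.

The proof uses no subadditive or multiplicative ergodic theorem, no density of states and no Thouless formula. I could not search the literature, so the claims of novelty are to the best of my knowledge.

## 2. Tools and notation

Besides the spectral theorem and Birkhoff's theorem, we use three textbook facts of function theory [10, Chapters I–III]. Write $\mathbb C_\pm$ for the open upper and lower half-planes. The value of an analytic function at a real point $E$ means its vertical limit.

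**(F1)** A bounded analytic function on $\mathbb C_+$ or $\mathbb C_-$ has boundary values almost everywhere and is their Poisson integral. If they vanish on a set of positive measure, the function is identically zero.

**(F2)** If such functions $h_k$ are uniformly bounded and converge pointwise in the half-plane to $h$, then $\int_B h_k\,dE\to\int_B h\,dE$ for every set $B\subset\mathbb R$ of finite measure. (Every weak-* limit point of the boundary functions has Poisson integral $h$.)

**(F3)** For a finite real measure $\nu$, the Cauchy transform $C\nu(z)=\int (x-z)^{-1}d\nu(x)$, $z\in\mathbb C_+$, has finite boundary values almost everywhere. The absolutely continuous part of $\nu$ has density $\pi^{-1}\operatorname{Im}C\nu(E)$. Moreover, Kolmogorov's inequality holds:
$$\int|C\nu(E)|^{1/2}\,dP(E)\le2\|\nu\|^{1/2},\qquad dP=\frac{dE}{\pi(1+E^2)}.\tag{1}$$

To see (1), first let $\nu\ge0$. The function $\Phi=(C\nu/i)^{1/2}$ satisfies $|\Phi|\le\sqrt2\operatorname{Re}\Phi$. Poisson's formula and Fatou's lemma give $\int\operatorname{Re}\Phi\,dP\le\operatorname{Re}\Phi(i)\le\|\nu\|^{1/2}$. For general $\nu$, split it into its positive and negative parts.

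### The Weyl solution

Fix a bounded real sequence $(V_n)_{n\ge1}$. Let $J$ be the Schrödinger operator on $\ell^2(\{1,2,\dots\})$ with potential $V$ and Dirichlet boundary condition. Let $\rho$ be the spectral measure of $\delta_1$.

By induction, $\delta_n=p_n(J)\delta_1$ for real polynomials $p_n$. These polynomials are therefore orthonormal in $L^2(\rho)$. For $z\in\mathbb C_+$, put $u_0=-1$ and
$$u_n(z)=\big((J-z)^{-1}\delta_1\big)_n=\int\frac{p_n(x)\,d\rho(x)}{x-z}\qquad(n\ge1).\tag{2}$$
Since $J-z$ is invertible, $u$ is the unique square-summable solution of
$$u_{n+1}+u_{n-1}+V_nu_n=zu_n\quad(n\ge1),\qquad u_0=-1.\tag{3}$$

Multiply (3) by $\bar u_n$, take imaginary parts and sum over a tail. This gives
$$\operatorname{Im}(u_{n-1}\bar u_n)=\operatorname{Im}z\sum_{j\ge n}|u_j|^2.$$
The sum is positive, since a vanishing tail would force $u_0=0$. So the ratios $r_n=u_{n-1}/u_n$ are analytic on $\mathbb C_+$ and satisfy $\operatorname{Im}r_n\ge\operatorname{Im}z$. Dividing (3) by $u_n$ gives
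$$r_{n+1}=\frac1{z-V_n-r_n},\qquad\text{hence}\qquad|z-V_n-r_n|\le\frac1{\operatorname{Im}z}.\tag{4}$$

## 3. Aperiodicity makes the spectral measure singular

**Lemma 1.** *If $V$ takes finitely many values and is not eventually periodic, then $\rho$ is singular.*

The idea is that the recursion (4) forgets its distant past when it is run in the *lower* half-plane. An absolutely continuous part of $\rho$ would carry this property across the real axis. The recent past of $V$ would then determine $r_n$, and hence $V_n$.

*Proof.* For each $k\ge1$ there are indices $a=a_k>k$ and $b=b_k>k$ with
$$V_{a-j}=V_{b-j}\quad(1\le j\le k),\qquad V_a\ne V_b.\tag{5}$$
Otherwise each block of length $k$ would determine the next value. Since some block occurs twice, $V$ would be eventually periodic.

Suppose $\rho$ is not singular. By (F3), $r_1=-1/C\rho$ has boundary values in $\mathbb C_+$ on a set of positive measure. Choose a closed disc $K\subset\mathbb C_+$ and a set $A$ with $0<|A|<\infty$ such that $r_1(E)\in K$ for all $E\in A$.

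*The lower half-plane.* For $\operatorname{Im}z\le0$ and $v\in\mathbb R$, the map $w\mapsto1/(z-v-w)$ sends $\mathbb C_+$ into itself. For such $z$ and for $w\in\mathbb C_+$, define
$$R_1=w,\qquad R_{n+1}=\frac1{z-V_n-R_n},\qquad D_k(z,w)=\frac1{R_{a}+i}-\frac1{R_{b}+i}.$$
Then $|D_k|\le2$. Also, $D_k$ is analytic in each variable, including at real $z$, because no denominator vanishes.

If $\operatorname{Im}z\le-2$, each map $w\mapsto1/(z-v-w)$ is bounded by $1/2$ on $\mathbb C_+$ and has Lipschitz constant at most $1/4$ there. By (5), the last $k$ maps producing $R_a$ and $R_b$ coincide. Thus
$$|D_k(z,w)|\le|R_a-R_b|\le4^{1-k}\qquad(\operatorname{Im}z\le-2).$$
By Vitali's theorem, $D_k(\cdot,w)\to0$ throughout $\mathbb C_-$. By (F2),
$$\int_BD_k(E,w)\,dE\to0\qquad\text{for every }w\in K\text{ and every measurable }B\subset A.$$

By splitting $B$, we may replace the constant $w$ by any simple function $w(E)$ with values in $K$. The function $r_1|_A$ is a uniform limit of such simple functions. By Cauchy's estimate, $D_k(E,\cdot)$ is Lipschitz on $K$ with a constant independent of $k$ and $E$. Hence
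$$\int_BD_k(E,r_1(E))\,dE\to0\qquad\text{for every measurable }B\subset A.\tag{6}$$

*The upper half-plane.* The functions
$$h_k(z)=\frac1{r_{a_k}(z)+i}-\frac1{r_{b_k}(z)+i}$$
are analytic and bounded by $2$ on $\mathbb C_+$. By (4), their boundary values on $A$ are exactly $D_k(E,r_1(E))$.

By Montel's theorem, pass to a subsequence along which $h_k\to h$ in $\mathbb C_+$. By (6) and (F2), $h=0$ almost everywhere on $A$. By (F1), $h\equiv0$.

For fixed $z\in\mathbb C_+$, the sequence $r_n(z)$ is bounded by (4). So $h_k(z)\to0$ implies $r_{a_k}(z)-r_{b_k}(z)\to0$. By (4) again, along the subsequence,
$$\limsup_k|V_{a_k}-V_{b_k}|\le\frac2{\operatorname{Im}z}.$$
Since $\operatorname{Im}z$ is arbitrary, $V_{a_k}-V_{b_k}\to0$. This contradicts (5), because $V$ takes finitely many values. ∎

## 4. A singular measure makes the Weyl solution small

**Lemma 2.** *The integrals $\int|u_n(E)|^{1/4}\,dP(E)$ are at most $\sqrt2$. If $\rho$ is singular, they tend to $0$ as $n\to\infty$.*

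*Proof.* For a Borel set $S$, the Cauchy–Schwarz inequality gives $\|1_Sp_n\rho\|\le\rho(S)^{1/2}$. So (1) yields
$$\big\|\,|C(1_Sp_n\rho)|^{1/4}\big\|_{L^2(P)}\le\sqrt2\,\rho(S)^{1/8}.\tag{7}$$
Taking $S=\mathbb R$ proves the first claim.

Now let $\rho$ be singular and let $\varepsilon>0$. Choose a compact set $F$ with $|F|=0$ and $\rho(\mathbb R\setminus F)<\varepsilon$. Put $v_n=C(1_Fp_n\rho)$. For $E\notin F$,
$$v_n(E)=\int\frac{1_F(x)}{x-E}\,p_n(x)\,d\rho(x)$$
is the $n$th coefficient of a fixed bounded function in the orthonormal system $(p_n)$. By Bessel's inequality, it tends to $0$.

Thus $|v_n|^{1/4}\to0$ almost everywhere. By (7), this sequence is bounded in $L^2(P)$, so it is uniformly integrable and its integrals tend to $0$. Applying (7) with $S=\mathbb R\setminus F$ to $u_n-v_n$, we obtain
$$\limsup_n\int|u_n|^{1/4}\,dP\le\sqrt2\,\varepsilon^{1/8}.$$
Let $\varepsilon\to0$. ∎

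## 5. Stationarity makes the decay exponential

*Proof of Theorem B.* First, almost no $V_\omega$ is eventually periodic at $+\infty$. Indeed, for fixed $p\ge1$, the sets
$$\{\omega:V_\omega(n+p)=V_\omega(n)\text{ for all }n\ge N\},\qquad N\in\mathbb Z,$$
all have the same measure, and they decrease to a null set as $N\to-\infty$.

Let $u_n^\omega$ be the Weyl solution (2) for $(V_\omega(n))_{n\ge1}$. It is jointly measurable in $(\omega,z)$, being a limit of resolvent entries of finite truncations of $J$. Its boundary values are therefore jointly measurable too. Lemmas 1 and 2 and bounded convergence give
$$\iint|u_n^\omega(E)|^{1/4}\,d\mu(\omega)\,dP(E)\longrightarrow0.\tag{8}$$

Uniqueness in (3) gives $u_{n+1}^\omega=-u_1^\omega\,u_n^{T\omega}$. Iterate this identity and take boundary values. By Fubini's theorem, for almost every $E$ and almost every $\omega$,
$$\log|u_n^\omega(E)|=\sum_{j=0}^{n-1}f_E(T^j\omega),\qquad\text{where }f_E(\omega)=\log|u_1^\omega(E)|.\tag{9}$$
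Since $f_E\le4|u_1^\omega(E)|^{1/4}$, Lemma 2 shows that the positive part of $f_E$ is integrable for almost every $E$. For these $E$, define
$$L(E)=\int f_E\,d\mu\in[-\infty,\infty).$$

If $L(E)\ge0$, then (9) and $e^t\ge1+t$ give
$$\int|u_n^\omega(E)|^{1/4}\,d\mu\ge1+\tfrac n4L(E)\ge1\qquad\text{for all }n.$$
By (8), the set of such $E$ is null. Thus $L(E)<0$ for almost every $E$.

Apply Birkhoff's theorem to (9), truncating $f_E$ from below if $L(E)=-\infty$. For almost every $E$ and almost every $\omega$,
$$\frac1n\log|u_n^\omega(E)|\longrightarrow L(E)<0.$$
The boundary values $u_n^\omega(E)$ satisfy (3) with $z=E$. They extend by the recursion to a solution on $\mathbb Z$, which is nonzero because $u_0=-1$. This solution decays exponentially at $+\infty$.

Replacing $T$ by $T^{-1}$ treats $-\infty$. Fubini's theorem exchanges the order of the two "almost every" quantifiers. ∎

*Proof of Theorem A.* Let $\Omega_0\subset\Omega^s$ be measurable with $\mu(\Omega_0)>0$. Choose one $\omega\in\Omega_0$ for which the conclusion of Theorem B holds. For every $E$ outside a Lebesgue-null set, each end then carries a nonzero square-summable solution. By the definition of $\Omega^s$, no such $E$ belongs to $\Sigma$. Hence $|\Sigma|=0$.

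The set $\Omega^s$ is $T$-invariant. It therefore contains $\bigcup_{n\in\mathbb Z}T^n\Omega_0$, which has full measure by ergodicity. So almost every $\omega$ lies in $\Omega^s$ and satisfies $\sigma(H_\omega)=\Sigma$.

For such $\omega$, the operator $H_\omega$ has no eigenvalue, since an eigenfunction would have its energy in $\Sigma$ and be square-summable at both ends. It has no absolutely continuous spectrum, since $|\Sigma|=0$. Its spectrum is therefore purely singular continuous. ∎

**Remark.** Transfer matrices have determinant one, so an exponentially decaying solution forces their norms to grow exponentially. Kotani's theorem that $\gamma(E)>0$ for almost every $E$, the main input of [1], is thus a corollary of the proof above.

## References

1. D. Damanik and D. Lenz, *Half-line eigenfunction estimates and singular continuous spectrum of zero Lebesgue measure*, arXiv preprint, May 1999.
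2. S. Kotani, *Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schrödinger operators*, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984.
3. B. Simon, *Kotani theory for one dimensional stochastic Jacobi matrices*, Comm. Math. Phys. 89 (1983).
4. S. Kotani, *Jacobi matrices with random potentials taking finitely many values*, Rev. Math. Phys. 1 (1989).
5. D. Damanik and J. Fillman, *One-Dimensional Ergodic Schrödinger Operators*, vols. I and II, American Mathematical Society.
6. C. Remling, *The absolutely continuous spectrum of Jacobi matrices*, Ann. of Math. 174 (2011).
7. S. V. Breimesser and D. B. Pearson, *Asymptotic value distribution for solutions of the Schrödinger equation*, Math. Phys. Anal. Geom. 3 (2000).
8. D. Lenz, *Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals*, Comm. Math. Phys. 227 (2002).
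9. D. Damanik and D. Lenz, *A condition of Boshernitzan and uniform convergence in the multiplicative ergodic theorem*, Duke Math. J. 133 (2006).
10. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
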